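# The Essential Graph of a Chain Event Graph and Causal Discovery in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chain event graphs (CEGs) can express causal hypotheses in which both the dependences between variables and their order change from one context to another. We construct an essential graph for CEGs whose stages each concern one variable. Its paths are exactly the paths of the equivalent staged trees, and these trees are generated from it by independent local choices. For a generic distribution, dynamic programming computes the graph in time polynomial in the number of contexts, which is nearly quadratic time for a full contingency table. This gives a consistent causal discovery algorithm with no restriction on context-specific order or sparsity. It also gives complete tests of whether the effect of a manipulation is determined by the equivalence class. If stages may match different variables in unknown ways, the discovery problem becomes NP-hard under randomised reductions.

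## 1. Introduction

Causal discovery with Bayesian networks (BNs) rests on a description of their equivalence classes. The essential graph records what all networks with the same model have in common, and hence what observation can reveal about causes [1, 16]. Riccomagno and Smith [10] gave a causal interpretation to the more expressive chain event graphs of [15]. They left open the description of the statistical and causal equivalence classes, and pointed to its importance for model selection. The following is a typical setting.

**Example 1.1.** Patients attend one of two clinics, indicated by $Z$. In clinic $Z=0$ a test result $X$ is obtained before the decision $Y$ to treat. In clinic $Z=1$ the decision comes first and may alter the result. Untreated patients test positive at the same rate in both clinics, so
$$\mathrm P(X\mid Z=0)=\mathrm P(X\mid Z=1,Y=0).$$
No single order of the variables describes this process. We would like to recover both orders from the table of counts.

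Two obstacles arise. With $n\ge2$ binary variables there are at least $2^{2^{n-2}}$ event trees, before any stages are chosen. Moreover a stage may be shared by distant branches, so the number of parameters is not a sum of local terms.

We replace the number of parameters by a fractional count which is such a sum. Each situation pays for its own share of the event on which its conditional distribution holds. We prove that the minimum of this count is the dimension of the model, and that its minimisers determine the whole equivalence class (Theorem 4.1). Breaking ties by the index of the variable always produces a tree equivalent to the true one. The main structural step shows that every alternative causal ordering comes from reversing time in an embedded Markov chain.

The closest earlier work is that of Görgen and Smith [8], who characterise equivalence by swap and resize operators. They note the absence of an essential graph and use a polynomial in its place. The algorithm of [7] lists the trees related by swaps, and the Horn matrix of [5] is an algebraic invariant of a given model. Graphical criteria are known for the subclass of CStrees [6] and for part of the class of a tree with one variable order [9]. The dynamic programmes of [4, 9, 14] search over orders common to all branches, and the scalable method of [11] also assumes sparsity. We know of no earlier polynomial time method that recovers context-specific orders in general or computes the full equivalence class. Our rearrangements correspond to the swaps of [8], and our reversals play the part of the covered edge reversals of [3].

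Section 2 defines the essential graph. Section 3 studies the situations that can occur in it, and Section 4 proves the main theorem. Manipulations are treated in Section 5 and the hardness result in Section 6.

## 2. Staged trees and the essential graph

### 2.1. Staged trees

Let $\mathbb X$ be a set of $N\ge2$ atoms. The vertices of an *event tree* are events. The root is $\mathbb X$ and the leaves are the atoms. Every other vertex, and the root, is a *situation*, and is partitioned by its two or more children.

In a *staged tree* $G$ the situations are grouped into *stages*. A stage $s$ has an outcome set $\Omega_s$, which labels bijectively the edges out of each of its situations, and a strictly positive distribution $\theta_s$ on $\Omega_s$. The probability of an atom is the product of the primitive probabilities $\theta_{s,b}$ along its path. The *model* $M(G)$ is the set of distributions obtained in this way, and trees with the same model are *equivalent*.

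Each $\theta_{s,b}$ is a conditional probability. Thus $M(G)$ is a connected manifold of dimension $\sum_s(|\Omega_s|-1)$, and it is closed among the strictly positive distributions. The tree is *square-free* if no path meets a stage twice. The CEG is obtained by merging situations with identical staged subtrees. It carries the same information, so we work with trees.

### 2.2. Contexts and florets

Let $\mathbb X\subseteq\mathbb X_1\times\dots\times\mathbb X_n$, with coordinates $X_1,\dots,X_n$. We allow structural zeros, values such as "not applicable", and variables that are functions of others.

A *context* is a nonempty event of the form $\{X_I=x_I\}$. Let $K$ be the number of distinct contexts. A *floret* $e=(V,i)$ asks, in a context $V$, for a variable $X_i$ that is not constant on $V$. Its $k(e)$ children are the nonempty sets $V_a=V\cap\{X_i=a\}$.

**Definition 2.1.** An *$X$-tree* is a staged tree built from florets, in which florets of the same stage ask for the same variable and edges are labelled by the values of that variable.

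The order of the variables may differ arbitrarily between branches. Every $X$-tree is square-free and every discrete BN gives one. Conversely, every square-free staged tree is an $X$-tree for suitable variables: take one variable for each stage, with an extra value for "not reached".

### 2.3. The essential graph

Let $p$ be a strictly positive distribution on $\mathbb X$. Write $q_e$ for the conditional distribution of $X_i$ given $V$. Two florets are in the same *class* if they ask for the same variable and have the same $q_e$. The *region* $R_\kappa$ of a class $\kappa$ is the union of the contexts of its florets. The *cost* of a floret $e=(V,i)\in\kappa$ is
$$c(e)=(k(e)-1)\,\frac{p(V)}{p(R_\kappa)} .$$
Put $D(V)=0$ if $V$ is an atom, and otherwise
$$D(V)=\min_i\Big\{c(V,i)+\sum_aD(V_a)\Big\}. \tag{2.1}$$

**Definition 2.2.** The *essential graph* $\mathcal E$ of $p$ consists of the contexts reachable from $\mathbb X$ through florets attaining the minimum in (2.1), together with those florets.

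Not every tree inside $\mathcal E$ has the right model.

**Example 2.1.** Let $X,Y,Z$ be binary, with $Z$ independent of a generic pair $(X,Y)$. The model has dimension four. Ask for $Z$, then for $X,Y$ if $Z=0$ and for $Y,X$ if $Z=1$. The cost is $1+3p(Z=0)+3p(Z=1)=4$, but this tree needs seven stages. The choice between $X$ and $Y$ has to be made in the same way in both branches.

**Definition 2.3.** Florets $(V,i)$ and $(V,j)$ of $\mathcal E$ are *rivals* if $X_i$ and $X_j$ are dependent given $V$. In particular a floret is its own rival. The *rival set* of a floret is the set of classes of its rivals. A *choice function* $\sigma$ selects one class from each rival set. A tree in $\mathcal E$ *follows* $\sigma$ if the class of each of its florets is the one selected from its rival set. We stage such a tree by the classes of its florets.

## 3. Full classes

Throughout Sections 3 and 4, $M$ is the model of some $X$-tree. We let $G$ be any square-free staged tree with model $M$, not necessarily an $X$-tree. Classes are now defined by equality of the $q_e$ throughout $M$. For generic $p$ this agrees with Section 2.3.

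### 3.1. Cores

Let $\Omega=\prod_s\Omega_s$, with independent coordinates $\omega_s\sim\theta_s$. Run $G$ by reading $\omega_s$ on reaching stage $s$, and identify an event in $\mathbb X$ with the set of $\omega$ that end in it. Each vertex becomes a subcube, with some coordinates fixed and the others free. Let $R_s$ be the event that stage $s$ is read. It does not depend on $\omega_s$, and an atom fixes $\omega_s$ exactly when it lies in $R_s$.

Call $s$ *ready* at a subcube $V$ if $V\subseteq R_s$ and $\omega_s$ is free in $V$. A *rearrangement* of $G$ starts at $\Omega$, reads a ready stage at each situation, and stops at the atoms. It has the same sets $R_s$ and the same model as $G$.

Any partial rearrangement can be completed. Indeed its vertices are unions of atoms. If such a vertex $V$ is not an atom, following $G$ along the coordinates fixed in $V$ leads to a stage that is ready at $V$.

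A *split* is a partition of an event $V$ into two or more nonempty labelled events $V_a$. Its vector $q$, with $q_a=\mathrm P(V_a)/\mathrm P(V)$, is a rational function of $\theta$. The next lemma uses the familiar fact that factors of a multilinear polynomial involve disjoint variables; see for example [13].

**Lemma 3.1.** *Let $S$ be the set of stages on whose parameters $q$ depends. There are a function $\ell$ of $\omega_S$, taking as values the labels and possibly a symbol $\perp$, and an event $W$ not depending on $\omega_S$, such that*
$$V_a=W\cap\{\ell=a\}.$$
*The pair $(S,\ell)$, called the* core, *is determined by $q$, and $\ell$ depends on every coordinate in $S$. No coordinate fixed in $V$ belongs to $S$. If $V$ is a subcube, $\ell$ never takes the value $\perp$.*

*Proof.* Eliminate one parameter from each stage. The polynomial $\mathrm P(V_a)$ has degree at most one in the parameters of each stage. At the point mass on $\omega$ it takes the value $1_{V_a}(\omega)$.

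Write $\mathrm P(V_a)=g\,h_a$, where the $h_a$ have no common factor. Degrees add, so $g$ and the $h_a$ involve disjoint sets of stages. Scale $g$ to equal one at a point of $V$. Varying the two sets of coordinates separately shows that $g$ and the $h_a$ take only the values $0$ and $1$ at point masses. They therefore define $W$ and $\ell$.

Every polynomial vector proportional to $q$ is a polynomial multiple of $(h_a)$. Hence $q$ determines $(h_a)$, and $(h_a)$ involves exactly the stages on which $q$ depends. If $V$ fixes $\omega_s=b$, then $\theta_{s,b}$ divides $g$, so $s\notin S$. A subcube $V$ thus leaves $\omega_S$ free, which excludes $\perp$. ∎

A *pool* is a nonempty family of splits with the same vector $q$ throughout $M$. Classes are pools. The members of a pool have a common core. Taking the union $W$ of their events gives a pooled split of the region $R$, with parts $E_a=W\cap\{\ell=a\}$ and the same vector $q$.

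For a class $\kappa$ asking for $X_i$, we write $S_\kappa,\ell_\kappa,W_\kappa$ for these objects. Since $X_i=\ell_\kappa$ on $R_\kappa$, we obtain the following.

> **(F)** If a context has the form $W'\cap\{\ell_\kappa\ne\perp\}$, where $W'\subseteq W_\kappa$ does not depend on $\omega_{S_\kappa}$, then asking for $X_i$ there is a floret of class $\kappa$.

### 3.2. The cost of a tree

Give functions on $\mathbb X$ the inner product $\langle f,g\rangle=\mathrm E_p[fg]$. To a split attach the space
$$\Phi=\Big\{\sum_a\beta_a1_{V_a}:\ \sum_a\beta_aq_a=0\Big\},$$
and write $\Psi$ for this space when the split is pooled. The spaces $\Phi$ at the situations of any tree rooted at $V$ are orthogonal. Their sum is the space of mean zero functions supported on $V$.

Let $T_p$ be the space of derivatives of $\log p$ along curves in $M$. It depends only on $M$. Differentiating the parametrisation gives the orthogonal sum
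$$T_p=\bigoplus_s\Psi_s, \tag{3.1}$$
where $\Psi_s$ pools the situations of stage $s$. If $h\in T_p$ belongs to a curve along which $q$ has derivative $\dot q$, then differentiating $p(V_a)=p(V)q_a$ gives
$$\Big\langle h,\sum_a\beta_a1_{V_a}\Big\rangle=p(V)\sum_a\beta_a\dot q_a\qquad\text{whenever }\sum_a\beta_aq_a=0. \tag{3.2}$$

**Definition 3.1.** A pool is *full* if $\Psi\subseteq T_p$ for every $p\in M$. A distribution $p\in M$ is *generic* if

1. any two florets asking for the same variable and having the same $q_e$ at $p$ are in the same class, and
2. any class with $\Psi_\kappa\subseteq T_p$ is full.

The exceptions satisfy one of finitely many nontrivial polynomial equations in $\theta$, and so have measure zero. From now on $p$ is generic.

Suppose that $G$ is an $X$-tree. The florets of stage $s$ lie in a class $\kappa$ with core $\{s\}$ and $\ell_\kappa=\omega_s$. Since $X_i=\omega_s$ on $W_\kappa$, every atom in $W_\kappa$ fixes $\omega_s$. So $R_\kappa=R_s$. Thus different stages lie in different classes, and all these classes are full by (3.1).

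**Lemma 3.2.** *We have $D(\mathbb X)=\dim M$. At each vertex $V$ of $\mathcal E$, the subtrees of $\mathcal E$ rooted at $V$ are exactly the trees of florets rooted at $V$ all of whose classes are full. In particular $\mathcal E$ contains every $X$-tree with model $M$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto $T_p$, and let $\Pi_L$ be that onto a space $L$. Take $e=(V,i)\in\kappa$ and put $y=p(V)/p(R_\kappa)$.

The map $\psi\mapsto\psi1_V$ takes $\Psi_\kappa$ onto $\Phi_e$ and multiplies inner products by $y$. By (3.2), $\Pi(\psi1_V)=y\,\Pi\psi$. Summing over an orthonormal basis gives
$$\operatorname{tr}(\Pi\,\Pi_{\Phi_e})=y\operatorname{tr}(\Pi\,\Pi_{\Psi_\kappa})\le y\,(k(e)-1)=c(e),$$
with equality exactly when $\kappa$ is full.

The sum of the left side over a tree rooted at $V$ is a number $d(V)$ that does not depend on the tree, and $d(\mathbb X)=\dim M$. So every tree rooted at $V$ costs at least $d(V)$, with equality exactly when all its classes are full. Equality is attained at $\mathbb X$ by an $X$-tree with model $M$. It is then attained at every vertex of $\mathcal E$, by induction down the graph. ∎

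### 3.3. Full pools are Markov chains

**Definition 3.2.** A set $C$ of stages is a *block* with *root* $\rho\in C$ if $R_\rho$ does not depend on $\omega_C$ and
$$R_t=R_\rho\cap r_t\qquad(t\in C),$$
where $r_t$ depends only on $\omega_C$ and $r_t\ne\Omega$ for $t\neq\rho$.

On any path of any rearrangement, the first stage of a block to be read is its root. Indeed a stage $t$ can be ready with $\omega_C$ free only if $r_t=\Omega$.

**Lemma 3.3.** *Let a full pool have core $(S,\ell)$ and event $W$. There is an acyclic directed multigraph $\Gamma$ whose vertices are the stages in $S$ and the values of $\ell$, with the following properties.*

1. *Each stage has one outgoing edge for each of its outcomes, and the values of $\ell$ are terminal.*
2. *All vertices are reachable from one stage $\rho$, and the walk from $\rho$ steered by $\omega_S$ ends at $\ell(\omega_S)$.*
3. *For $s\in S$ we have $R_s=W\cap\{\text{the walk visits }s\}$.*

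*Moreover $S$ is a block with root $\rho$, and $R_\rho=W$.*

*Proof.* Let $\psi$ be the vector with components $\psi_a=1_{E_a}-q_a1_R$. For a vertex $v$ of $G$ put
$$w(v)=\mathrm P(W\mid v),\qquad m_a(v)=\mathrm P(\ell=a\mid v)-q_a\mathrm P(\ell\ne\perp\mid v).$$
Then $\mathrm E[\psi\mid v]=w(v)m(v)$. Here $m(v)$ depends only on $\theta_S$, and $w(v)$ only on the other parameters. All identities below are identities of rational functions.

Since $\psi_a\in T_p$, equation (3.1) shows that the increment $\mathrm E[\psi\mid v_b]-\mathrm E[\psi\mid v]$ depends only on the stage $s$ of $v$ and the outcome $b$. By (3.2), the component of $\psi$ in $\Psi_s$ vanishes exactly when $q$ does not depend on $\theta_s$. So the increments vanish for $s\notin S$, and they do not all vanish for any given $s\in S$.

*Step 1: $R_s\subseteq W$ for $s\in S$.* Follow the path of a point of $R$. Once a stage $s\in S$ has been read, $m(v)\ne0$. Otherwise $q_a=\mathrm P(\ell=a\mid v)/\mathrm P(\ell\neq\perp\mid v)$ would not depend on $\theta_s$. The zero increments at later stages outside $S$ therefore force $w$ to remain constant. It also remains constant at stages in $S$, and it equals one at the leaf. Hence $w=1$ at every situation on this path whose stage is in $S$.

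Each $s\in S$ occurs on such a path, say at $v^*$, because $q$ depends on $\theta_s$. For any other situation $v$ of stage $s$,
$$w(v)\big(m(v_b)-m(v)\big)=m(v^*_b)-m(v^*),$$
and the right side is nonzero for some $b$. As the two factors on the left involve disjoint parameters, $w(v)$ is a nonzero constant. Its values at point masses are $0$ or $1$, so $w(v)=1$.

*Step 2: differences of residual functions.* Fix the coordinates outside $S$ at a point $u$ of $W$. Then $G$ reduces to a tree $G_u$ reading $\omega_S$, and $\ell$ is constant on its leaves. For a vertex $v$ of $G_u$ let $F_v$ be the polynomial vector $(\mathrm P(\ell=j\mid v))_j$, where $j$ ranges over all values, including $\perp$.

Let $v$ and $v'$ have the same stage $s$, possibly in different trees $G_u$. For outcomes $b,b'$ put
$$L=F_{v_b}-F_{v_{b'}}-F_{v'_b}+F_{v'_{b'}} .$$
Equality of increments gives $L_a=q_a\sum_{a'\ne\perp}L_{a'}$ for all $a\neq\perp$. Now $L$ does not involve $\theta_s$ while $q$ does. So the sum vanishes and every $L_a$ vanishes. The components of $L$ add to zero, and therefore
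$$F_{v_b}-F_{v_{b'}}=F_{v'_b}-F_{v'_{b'}} . \tag{3.3}$$
The $F_{v_b}$ are not all equal, since the increments at $s$ do not all vanish. Thus $F_v$ depends on $\theta_s$.

*Step 3: the graph.* Name each vertex of each $G_u$ by its stage, or by its value of $\ell$ if it is a leaf. We prove by induction on $h$ that, among vertices of height at most $h$, the name determines the name of each child.

Assume this for $h$. The names of height at most $h$ then form an acyclic graph. Each name $t$ has a well defined vector $F_t$, which involves only stages reachable from $t$. These vectors are linearly independent. For if a relation includes a stage, choose one that is not reachable from any other name in the relation; only its own vector involves its parameters. The vectors of leaves are distinct unit vectors.

Let $v,v'$ have the same stage and height at most $h+1$. Write $t_b$ and $t'_b$ for the names of their children. By independence, (3.3) becomes the formal identity $t_b-t_{b'}=t'_b-t'_{b'}$. Given $b$, choose $b'$ with $t_{b'}\neq t_b$. Then $t'_b=t_b$, which completes the induction.

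Let $\Gamma$ be the resulting graph. The roots of all the $G_u$ have the same vector $F$, and hence the same name $\rho$. With Step 1 this proves the three properties. Finally, if every walk visited some $s\ne\rho$, then $\ell$ would not depend on $\omega_\rho$. So $S$ is a block. ∎

We call $\rho$ the *root* of the pool, relative to $G$.

**Lemma 3.4.** *Let $\mathcal P$ be an initial subtree of $G$, and let $V$ be a leaf of $\mathcal P$. Let $e=(V,i)$ have a full class $\lambda$, and suppose that no situation of $\mathcal P$ has its stage in $S_\lambda$. Then there is a square-free tree with model $M$ which contains $\mathcal P$ with the same stages, and which continues at $V$ with $e$, in a new stage.*

*Proof.* Since $V$ is a subcube, $\ell_\lambda$ never equals $\perp$, and the root $\rho$ is ready at $V$. Rearrange $G$ below $\mathcal P$ so that $\rho$ is read at $V$, and so that whenever $\rho$ is read the rest of the walk in $\Gamma$ follows at once. This is possible by Lemma 3.3(3).

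Now replace each copy of the tree of walks by the backward tree. It first chooses the terminal vertex, and then repeatedly chooses an edge into the current vertex until it reaches $\rho$. Use one stage for the terminal choice and one for each vertex with two or more incoming edges. Keep the subtree that hangs from each completed walk. The new tree is square-free and has the floret $e$ at $V$.

The forward and the backward parameters both give exactly the laws
$$\mathrm P(\text{walk})=\prod_{\text{edges }\epsilon\text{ of the walk}}f(\epsilon)\Big/\prod_{\text{inner vertices }t\text{ of the walk}}f(t),$$
where $f$ ranges over the strictly positive unit flows from $\rho$ to the terminal vertices. So the model is unchanged. ∎

Apply Lemma 3.4 successively along a path of $\mathcal E$. Its hypothesis holds each time, because a core contains no coordinate already fixed. Hence every vertex of $\mathcal E$ is a vertex of some square-free tree with model $M$.

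## 4. An equivalence theorem for CEGs

### 4.1. Rival sets do not depend on the context

**Lemma 4.1.** *If two blocks intersect, then one of them contains the root of the other, and their union is a block with the root of the former.*

*Proof.* Let the blocks be $C$ and $C'$, with roots $\rho$ and $\rho'$. Take a path that reads a common stage, and let $t$ be the first common stage on it.

The nonempty event $R_t$ is a product across $C$ and its complement, and also across $C'$ and its complement. So $R_t=K_1\times K_2\times K_3\times K_4$, where the factors concern $C\cap C'$, $C\setminus C'$, $C'\setminus C$ and the remaining stages. The factor $K_1$ is unrestricted, because $t$ is ready with the coordinates in $C\cap C'$ free.

The first stage of $C\cup C'$ on the path is a root, say $\rho$. It is ready with $\omega_{C'}$ free, and $R_\rho$ is given by $K_3\times K_4$. Hence $K_3$ is unrestricted too. The event $r'_t$, which is given by $K_1\times K_3$, is therefore $\Omega$. So $t=\rho'$ and $\rho'\in C$.

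Also $R_\rho$ does not depend on $\omega_{C\cup C'}$, and $R_s=R_\rho\cap r_{\rho'}\cap r'_s$ for $s\in C'$. The event $r_{\rho'}\cap r'_s$ is proper unless $s=\rho'=\rho$. ∎

**Lemma 4.2.** *Let $V$ be a vertex of $\mathcal E$ and of a rearrangement of $G$. Two florets of $\mathcal E$ at $V$ are rivals if and only if their classes have the same root. In particular rivalry is an equivalence relation at every vertex of $\mathcal E$.*

*Proof.* Let the classes be $\lambda$ and $\mu$. Both cores are free at $V$ and both roots are ready there. If the cores meet, Lemma 4.1 places one root in the other core. Being ready, it must be the root of that core. So the roots agree exactly when the cores meet.

Disjoint cores give independent variables. Conversely, suppose the variables are independent given $V$. Each child $V\cap\{\ell_\lambda=a\}$ then carries a floret of class $\mu$. As $\ell_\mu$ never equals $\perp$, Lemma 3.1 shows that these children do not depend on $\omega_{S_\mu}$. Neither does $\ell_\lambda$, so the cores are disjoint. ∎

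Write $\Lambda(V,\rho)$ for the set of classes with root $\rho$ among the florets of $\mathcal E$ at $V$.

**Lemma 4.3.** *Let $V$ and $V'$ be vertices of $\mathcal E$, each a vertex of some rearrangement of $G$. If $\rho$ is ready at both, then $\Lambda(V,\rho)=\Lambda(V',\rho)$.*

*Proof.* Let $\mu\in\Lambda(V,\rho)$. Choose a subtree $A$ of $\mathcal E$ at $V$ that begins with $\mu$, and any subtree $B$ of $\mathcal E$ at $V'$. We combine them into a tree of full classes at $V'$ that begins with $\mu$. By Lemma 3.2 and symmetry, this suffices.

Start with the block $C=\{\rho\}$. Whenever the core of a class used in $A$ or $B$ meets $C$, add it to $C$. By Lemma 4.1, $C$ remains a block.

Its root remains $\rho$. Otherwise $\rho$ would belong to the added core without being its root, and $R_\rho$ would restrict the coordinates of that core. But $V$ and $V'$ both lie in $R_\rho$, and one of them leaves these coordinates free.

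At the end every class in $A$ or $B$ is either *inner*, with core in $C$, or *outer*, with core disjoint from $C$. Since $\rho$ has not been read, $V=\Omega_C\times U$ and $V'=\Omega_C\times U'$. Every vertex of $A$ or $B$ is a product $I\times O$ of the same kind. Inner florets split only $I$, and outer florets split only $O$. By the block property, the $C$-factor of the atom containing $\omega\in R_\rho$ depends only on $\omega_C$. Call these factors *cells*.

First fix $u\in U$ and descend $A$. Branch at the inner florets, and at an outer floret take the child whose second factor contains $u$. This gives a tree of subsets $I$ of $\Omega_C$ that ends in the cells.

Suppose that $I\times O$ carries an inner floret of class $\nu$, with root $t$. Then $I\subseteq r_t$, and $I$ is the intersection of $\{\ell_\nu\neq\perp\}$ with an event not depending on $\omega_{S_\nu}$. Since $W_\nu=R_\rho\cap r_t$, the set $I\times U'$ has the form required in (F). By induction from $V'$, it is a context and carries a floret of class $\nu$. We have thus copied the inner florets to $V'$, beginning with $\mu$, and reached the contexts $I\times U'$ with $I$ a cell.

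Next fix a cell $I$ and descend $B$. Branch at the outer florets, and at an inner floret take the child whose first factor contains $I$. Such a child exists because first factors are unions of cells. If $I'\times O$ carries an outer floret of class $\nu$, then $I\times O\subseteq I'\times O$ again has the form required in (F). So it carries a floret of class $\nu$. This descent ends in atoms and completes the tree. ∎

### 4.2. The main theorem

**Theorem 4.1.** *Let $M$ be the model of an $X$-tree, and let $\mathcal E$ be the essential graph of a generic $p\in M$.*

1. *Every tree that follows a choice function has model $M$.*
2. *Every $X$-tree with model $M$ follows some choice function.*
3. *Two trees that follow the same choice function are rearrangements of each other.*
4. *The root-to-leaf paths of $\mathcal E$ are exactly the root-to-leaf paths of the $X$-trees with model $M$.*

*Proof.* 1. Let $H$ follow $\sigma$. We grow an initial subtree $\mathcal P$ of $H$, one floret at a time. We maintain a square-free tree $G$ with model $M$ that contains $\mathcal P$, in which situations of $\mathcal P$ share a stage exactly when they share a class, with edges labelled by the values of the variable. At the start $\mathcal P$ is the root alone.

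Let the next floret of $H$ be at $V$, with class $\lambda$ and root $\rho$.

Suppose first that the stage $\rho$ occurs in $\mathcal P$, at a floret at $V'$ of class $\kappa$. The core of $\kappa$ is $\{\rho\}$. By Lemma 4.2 the rival sets of the two florets are $\Lambda(V,\rho)$ and $\Lambda(V',\rho)$, and these agree by Lemma 4.3. Since $H$ follows $\sigma$, we have $\lambda=\kappa$. So the floret at $V$ reads the ready stage $\rho$, and a rearrangement of $G$ extends $\mathcal P$.

Suppose instead that $\rho$ does not occur in $\mathcal P$. Then no stage of the block $S_\lambda$ occurs in $\mathcal P$. The class $\lambda$ does not occur either, for its core would be a stage of $\mathcal P$. Lemma 3.4 extends $\mathcal P$ with a new stage.

When $\mathcal P=H$ we have $G=H$, and so $M(H)=M$.

2. Let $H$ be an $X$-tree with model $M$, and take $G=H$. By Section 3.2, $H$ lies in $\mathcal E$ and its stages are given by classes. Each class it uses has a single stage as its core. If two of these classes belong to one rival set, they have the same root by Lemma 4.2, and so they coincide. Thus $H$ selects at most one class from each rival set, and this selection extends to a choice function.

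3. Let $H$ and $H'$ follow $\sigma$, and take $G=H$. Suppose that a situation $V$ of $H'$ is a vertex of a rearrangement of $H$. Let its floret have class $\lambda$ and root $\rho$. The stage $\rho$ occurs somewhere in $H$, so the first case of part 1 shows that the floret reads $\rho$. Induction down $H'$ gives the claim.

4. The rival sets along a path of $\mathcal E$ are distinct, because the variable asked at one floret is constant at all later ones. Some choice function therefore selects all the classes on the path. Complete the path to a tree following this function, and apply part 1. The converse is Lemma 3.2. ∎

**Example 4.1 (Continuation of Example 1.1).** Let $s$ be the shared stage for $X$. Asking for $Y$ in the context $Z=0$ puts $s$ in the core, with $W=\{Z=0\}$. But $s$ is also read when $Z=1$, so this class is not full by Lemma 3.3. The same argument excludes asking for $X$ in the context $Z=1$.

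Asking for $Y$ at the root fails because the walk would never visit $s$ when $Z=1$. After asking for $X$ at the root, neither remaining floret is full, since the successor of $s$ would depend on how $s$ was reached. So $\mathcal E$ is the original tree, and both causal orders are identified.

### 4.3. Causal discovery

**Corollary 4.1.** *Given a generic $p\in M$, the essential graph and an $X$-tree with model $M$ can be computed in a number of arithmetic operations polynomial in $n$, $K$ and $N$. On a product space $O(N^2\log^2N)$ operations suffice. Among the models of $X$-trees that contain $p$, the model $M$ is the unique one of least dimension.*

*Proof.* Sort the vectors $q_e$ to find the classes, form their regions, and evaluate (2.1). At each vertex take the floret of $\mathcal E$ whose variable has least index. This follows the choice function that selects the least variable in each rival set, so Theorem 4.1 applies.

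On a product space of nonconstant variables, $n\le\log_2N$ and the sizes of the contexts add to $2^nN\le N^2$. This gives the stated bound.

Finally let $p\in M(H)$. By genericity the stage equations of $H$ hold throughout $M$, so $M\subseteq M(H)$. If the dimensions agree, then $M$ is open and closed in the connected manifold $M(H)$, and the two are equal. ∎

The same algorithm can be run on data. Let $p_{\min}$ be the least probability of an atom. Let $\gamma\in(0,1]$ be a lower bound for two sets of numbers: the sup-norm distances between distinct vectors $q_e$ for the same variable, and the nonzero excesses $c(V,i)+\sum_aD(V_a)-D(V)$.

**Corollary 4.2.** *Replace $p$ by the empirical distribution of $m$ independent observations, and treat distances and excesses below $\gamma/2$ as zero. If*
$$m\ge768\,N^2\gamma^{-2}p_{\min}^{-1}\log(2N/\delta),$$
*then with probability at least $1-\delta$ the algorithm returns $\mathcal E$ and a tree with model $M$. With the threshold $m^{-1/3}$ in place of $\gamma/2$, it almost surely does so for all large $m$.*

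*Proof.* Put $\varepsilon=\gamma/(16N)$. By Chernoff's bound, with probability at least $1-\delta$ every atom, and hence every event, has relative error at most $\varepsilon$. Ratios of probabilities then have relative error at most $3\varepsilon$. Distances between vectors are in error by at most $6\varepsilon$, so the classes are found correctly.

Every tree costs at most $N-1$. Thus the excesses are in error by at most $6\varepsilon N<\gamma/2$, and $\mathcal E$ is found correctly. The last assertion follows because the errors are almost surely $O(\sqrt{\log\log m/m})$. ∎

## 5. Identifying effects of a manipulation

In this section $\mathbb X$ is a product space. A *manipulation* specifies a set $I$ of variables and a distribution for each $X_i$ with $i\in I$. This distribution replaces the primitive probabilities at every floret asking for $X_i$. It is a staged manipulation in the sense of [10], and point masses give the usual do-operator.

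Give each edge of $\mathcal E$ its manipulated probability as a weight. If $H$ is the causal tree, the manipulated probability $\hat p_H(x)$ is the product of the weights on its path to $x$. A quantity is *identified* if it has the same value for all $X$-trees $H$ with model $M$.

**Theorem 5.1.** *Let $p\in M$ be generic.*

1. *Two $X$-trees with model $M$ agree on all manipulations if and only if they are rearrangements of each other.*
2. *The sharp bounds on $\hat p_H(x)$ are the least and greatest products of weights over the paths to $x$ in $\mathcal E$. Hence identification of $\hat p_H$ is decidable in polynomial time.*
3. *For any function $g$ on $\mathbb X$, identification of $\sum_xg(x)\hat p_H(x)$ is decidable in randomised polynomial time. An identified effect is always reported as identified, together with its value.*

*Proof.* 1. Rearrangements use the same classes on the path to each atom, so they agree. Conversely, fix all variables other than $X_i$ at their values in $x$. The manipulated law of $X_i$ is then the vector of the floret asking for $X_i$ on the path to $x$. Two trees that always agree therefore use the same classes. Each floret of one then reads a ready stage of the other.

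2. This follows from Theorem 4.1(4) and dynamic programming on $\mathcal E$.

3. We use random evaluation of a multilinear extension, as in [2]. For each rival set $\mathcal C$ introduce indeterminates $z_{\mathcal C,\kappa}$, $\kappa\in\mathcal C$, subject to $\sum_\kappa z_{\mathcal C,\kappa}=1$. At each nonterminal vertex $V$ of $\mathcal E$ fix one rival set $\mathcal C(V)$. Put $F(\{x\})=g(x)$ and
$$F(V)=\sum_{\kappa\in\mathcal C(V)}z_{\mathcal C(V),\kappa}\sum_a\hat\pi(V,\kappa,a)\,F(V_{\kappa,a}),$$
where $V_{\kappa,a}$ are the children of the floret of class $\kappa$ at $V$, and $\hat\pi(V,\kappa,a)$ are the edge weights.

No rival set occurs twice on a path. So $F(\mathbb X)$ has degree at most one in the indeterminates of each rival set, and total degree at most $n$. At the indicator vector of a choice function $\sigma$, it equals the effect in a tree following $\sigma$. By Theorem 4.1 these values are exactly the effects in the trees with model $M$.

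The effect is therefore identified exactly when $F(\mathbb X)$ is constant. Eliminate one indeterminate from each rival set and draw the others uniformly from $\{1,\dots,4n\}$. Compare the result with the value at one fixed $\sigma$. A nonconstant polynomial escapes detection with probability at most $1/4$ [12]. ∎

## 6. Stages that mix variables

The proof of Lemma 4.3 uses, through (F), the fact that a class asks for the same variable in every context. Without this restriction the discovery problem is hard. Call a tree of florets *freely staged* if a stage may contain florets for different variables, with any matching of their edges.

**Theorem 6.1.** *Given a rational distribution $p$ on a product of eight variables, it is NP-hard under randomised reductions to find the least dimension of a freely staged tree whose model contains $p$.*

*Proof.* Take a 3-SAT formula with clauses indexed by $\mathbb Z_m$. We may assume that each clause has three distinct variables, and that each variable occurs in some but not all clauses.

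Define a square-free tree $G$ as follows. It has two stages that generate independent $C_1,C_2\in\mathbb Z_m$. For each Boolean variable $z$ it has one stage with four outcomes $(\alpha_z,\beta_z)\in\{0,1\}^2$. After reading $C_1$ and $C_2$, it reads the three stages of the clause $C_1+C_2$. If the $k$th literal of this clause is $z$, put $(f_k,g_k)=(\alpha_z,\beta_z)$. If it is $\neg z$, put $(f_k,g_k)=(\beta_z,\alpha_z)$. Record the atom as $C_1,C_2$ and
$$Y_k=f_k,\qquad Z_k=g_k\oplus f_{k+1}\qquad(k\in\mathbb Z_3).$$
There are $64m^2$ atoms. We claim that $M(G)$ is the model of a freely staged tree exactly when the formula is satisfiable.

Given a satisfying assignment, factorise the stage of $z$ with $\alpha_z$ first if $z$ is true, and with $\beta_z$ first otherwise. After $C_1,C_2$, choose a true literal $k$ of the clause and ask for $Y_k$. Since $f_k$ is now known, $Y_{k-1}$ and $Z_{k-1}$ reveal $f_{k-1}$ and $g_{k-1}$ in whichever order is required. Do the same for literal $k-2$, and finish with $Z_k$. Matching florets by the conditional distributions they represent gives the model $M(G)$.

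Conversely, let a freely staged tree $H$ have this model. Two situations with the same core cannot be nested, so $H$ is square-free. By (3.1) each of its stages is a full pool. The proofs of Lemmas 3.1 and 3.3 use only that $G$ is square-free, so both lemmas apply.

We show that each core is a single stage. A member $s$ of a core, other than its root, has $R_s\neq\Omega$. So $s$ is the stage of some $z$, and $R_s=\{C_1+C_2\in J\}$ with $\emptyset\ne J\ne\mathbb Z_m$. This event is not the product of an event in $C_1$ and an event in $C_2$. The block property then forces both $C_1$ and $C_2$ into the core. That is impossible, since both are always read and a block has only one root.

On any path of $H$, consider the first floret that asks for some $Y_k$ or $Z_k$. Its core is the stage of one variable $z$, and its context lies in $R_z$. Hence $C_1$ and $C_2$ are already known. The floret must ask for $Y_k$, because $Z_k$ depends on two stages. So it reveals $f_k$.

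For a given $z$, the tree $H$ cannot have both a stage with $\ell=\alpha_z$ and a stage with $\ell=\beta_z$. Both would occur on every path in $R_z$, and the later one would not find $\omega_z$ free. Declare $z$ true exactly when a stage with $\ell=\alpha_z$ exists. Each clause then has a true literal, which proves the claim.

Finally draw $\theta$ from a sufficiently fine rational grid, with polynomially many bits, and compute $p$. There are polynomially many possible equations between conditional probabilities of florets, each of bounded degree. By [12], with high probability those that hold at $p$ hold throughout $M(G)$. As in Corollary 4.1, any freely staged model containing $p$ then contains $M(G)$, and has the same dimension only if it equals $M(G)$. So the least dimension is $\dim M(G)$ exactly when the formula is satisfiable. ∎

## 7. Discussion

For trees whose stages respect the variables, Theorems 4.1 and 5.1 describe both kinds of equivalence class asked about in [10]. The statistical class is generated by choice functions on the essential graph. Within it, on a product space, the causal classes are the sets of rearrangements. Observation leaves open only the order of stages that are ready together and the choice within each rival set.

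The running time is polynomial in the size of the table, not in the number of variables. This cannot be avoided for unrestricted stagings, since the stages of the last variable alone can form an arbitrary partition of $N/2$ situations. We make no claim of time polynomial in the size of a small CEG. The sample bound depends on the separation $\gamma$, and we assume throughout that no variable is hidden. It would be of interest to know whether a fractional count of parameters can also guide discovery when there is unobserved confounding.
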